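# Vortex Unbinding in the XY Model with Persistent Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the renormalization group flow of the 2D XY model driven by time-correlated noise, for arbitrary persistence time. Vortices and spin waves have different effective temperatures, but the logarithmically growing friction of a vortex makes the two merge at large scales. Quasi-order therefore ends at $\eta=\frac14$. The larger exponents reported recently belong to a long crossover, and we reproduce them without adjustable parameters. The merging is slow enough to alter the transition: the exponent $\nu$ of the essential singularity depends continuously on one nonequilibrium amplitude. We also obtain the transition line at small and large persistence.

---

The two-dimensional (2D) XY model is the basic example of order destroyed by topological defects. At low temperature its correlations decay as $g(r)\sim r^{-\eta}$. The Berezinskii-Kosterlitz-Thouless (BKT) theory makes two universal predictions about the end of this regime [1–3]. Vortices unbind when $\eta$ reaches $\frac14$. At a reduced distance $t$ above that point, the correlation length obeys $\ln\xi\propto t^{-\nu}$ with $\nu=\frac12$. The theory of 2D melting rests on the same mechanism [4].

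Active matter appears to escape these constraints. Active crystals show positional exponents far above the equilibrium bound [5]. To isolate the cause, Shi, Chaté and Mahault [6] studied an XY model whose noise has a persistence time $\tau_0$, introduced in [7]. From simulations and a first-order expansion in $\tau_0$, they concluded that $\nu=\frac12$ survives while the critical value of $\eta$ increases with $\tau_0$, up to $0.54$ in their data. They left the renormalization group (RG) analysis open. Existing RG treatments of driven vortices [8,9] address a Kardar-Parisi-Zhang nonlinearity, which is absent here, and neglect the retardation caused by vortex motion.

Here we carry out this analysis for any $\tau_0$ and find the opposite asymptotic behavior: $\eta=\frac14$ survives, and $\nu$ varies. We start from the known logarithmic friction of a vortex [10], which comes with memory [11] and with a logarithmically growing noise [12]. The new point is that, without detailed balance, these effects make the vortex temperature a marginal running coupling. Our derivation is of the same kind as Kosterlitz's. It is a systematic expansion of a hydrodynamic description, under assumptions stated below, and is not a mathematical theorem about the lattice model. All simulation data quoted are from the literature.

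The model of [6] has spins $\theta_i$ on a triangular lattice of unit spacing, with
$$
\dot\theta_i=-\partial_{\theta_i}U+\varpi_i,\qquad
\langle\varpi_i(t)\varpi_j(0)\rangle=\delta_{ij}\frac{\mathcal T}{\tau_0}e^{-|t|/\tau_0}.\tag{1}
$$
The noise is Gaussian and $U=-\kappa_0\sum_{\langle ij\rangle}\cos(\theta_i-\theta_j)$. The bare stiffness is $\kappa=\sqrt3\kappa_0$. Equilibrium at temperature $\mathcal T$ is recovered as $\tau_0\to0$.

We begin with small $\tau_0$, where no hydrodynamic assumption is needed. Following [13], Ref. [6] obtained the stationary weight
$$
P[\theta]\propto\exp\Big[-\Big(\frac1{\mathcal T}+2\tau_0\Big)U-\frac{\tau_0}{2\mathcal T}\sum_i(\partial_{\theta_i}U)^2+O(\tau_0^2)\Big].\tag{2}
$$
Introduce $\psi_i=\theta_i+\frac{\tau_0}{2}\partial_{\theta_i}U$. To first order, $U[\psi]=U[\theta]+\frac{\tau_0}{2}\sum_i(\partial_{\theta_i}U)^2$. Since $\sum_i\partial^2_{\theta_i}U=-2U$, the Jacobian is $\det(\partial\psi/\partial\theta)=e^{-\tau_0U}$. Hence
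$$
P[\psi]\propto\exp\big[-(\mathcal T^{-1}+\tau_0)\,U[\psi]+O(\tau_0^2)\big].
$$
This is the equilibrium XY model. The change of variables is local and commutes with global rotations, so it affects neither the transition point nor $\eta$. Therefore
$$
\frac1{\mathcal T_c}=\frac1{\mathcal T_c^{\rm eq}}-\tau_0+O(\tau_0^2),\tag{3}
$$
and $\eta(\mathcal T_c)$ has no term linear in $\tau_0$. The linear term in Eq. (8) of [6] arises from giving vortices and spin waves different temperatures, although the single weight (2) governs both.

At higher orders detailed balance is truly broken, and two temperatures must be allowed. We make two assumptions. First, a state of nonzero stiffness is described at large scales by its phase and by dilute vortices of charges $q_n=\pm1$ at positions $\mathbf X_n$. Second, all other degrees of freedom, including those of the cores, are local and relax in a finite time.

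Let $\mathbf u$ be the phase gradient and $\Omega$ the local angular velocity, both coarse-grained on a length $a$. Symmetry and power counting (Appendix A) leave
$$
\rho\,\Omega=\Upsilon\,\nabla\!\cdot\mathbf u+\sqrt{2\rho T_s}\;\zeta,\tag{4a}
$$
$$
\partial_t\mathbf u=\nabla\Omega-2\pi\sum_n q_n\,\hat{\mathbf z}\times\dot{\mathbf X}_n\,\delta(\mathbf r-\mathbf X_n),\tag{4b}
$$
$$
\gamma\dot{\mathbf X}_n=2\pi\Upsilon q_n\,\mathbf u(\mathbf X_n)\times\hat{\mathbf z}+\sqrt{2\gamma T_v}\;\boldsymbol\zeta_n.\tag{4c}
$$
Here $\zeta$ and $\boldsymbol\zeta_n$ are independent unit white noises, and $\Upsilon$ is the torque transmitted per unit twist. This is the overdamped form of standard vortex hydrodynamics [14,8].

No fluctuation-dissipation relation is assumed. Equation (4a) defines the spin-wave temperature $T_s$, which gives
$$
\eta=\frac{T_s}{2\pi\Upsilon}.
$$
Equation (4c) defines the friction $\gamma$ and temperature $T_v$ of a vortex through its mobility and diffusivity. A pair is bound if $\pi\Upsilon>2T_v$. A transition with $\eta>\frac14$ thus requires $T_v<T_s$ at arbitrarily large scales.

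We now show that this cannot happen. The longitudinal part of $\mathbf u$ obeys a linear equation and can be eliminated exactly (Appendix A). The result is
$$
\gamma\dot{\mathbf X}_n+\sum_m q_nq_m\!\int_{-\infty}^t\!dt'\,\mathsf M\big(\mathbf X_n(t)-\mathbf X_m(t'),\,t-t'\big)\dot{\mathbf X}_m(t')
=\mathbf F_n+q_n\mathbf f(\mathbf X_n,t)+\sqrt{2\gamma T_v}\,\boldsymbol\zeta_n,\tag{5}
$$
where $\mathbf F_n$ is the Coulomb force. With $D=\Upsilon/\rho$ and $\hat{\mathbf n}=\hat{\mathbf k}\times\hat{\mathbf z}$, the memory kernel and the Gaussian force $\mathbf f$ satisfy
$$
\mathsf M(\mathbf r,t)=\Upsilon\!\int_{k<1/a}\!\!d^2k\;\hat{\mathbf n}\hat{\mathbf n}\,e^{i\mathbf k\cdot\mathbf r-Dk^2t},\qquad
\langle\mathbf f(\mathbf r,t)\mathbf f(\mathbf 0,0)\rangle=T_s\,\mathsf M(\mathbf r,|t|).\tag{6}
$$

Increase $a$ to $ae^{d\ell}$. While a mode in the eliminated shell relaxes, a vortex moves by a distance $\delta X$ with $k^2\delta X^2=O(\epsilon)$, where $\epsilon=\rho/\gamma$. For small $\epsilon$ the shell therefore acts as an instantaneous friction
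$$
\int_0^\infty\! dt\;\Upsilon\,\frac{2\pi k^2d\ell}{2}\,e^{-Dk^2t}=\pi\rho\,d\ell .
$$
By Eq. (6), it also adds a white noise at temperature $T_s$. Thus
$$
\frac{d\gamma}{d\ell}=\pi\rho,\qquad \frac{d(\gamma T_v)}{d\ell}=\pi\rho\,T_s .\tag{7}
$$
The expansion parameter $\epsilon$ flows to zero as $1/(\pi\ell)$, whatever the value of $\tau_0$. The combination
$$
\Delta=\gamma\,(T_s-T_v)
$$
is independent of the cutoff. It measures how much a single vortex violates the Einstein relation. It follows that, at large $\ell$,
$$
T_v(\ell)\simeq T_s\Big(1-\frac{A}{2\ell}\Big),\qquad A=\frac{2\Delta}{\pi\rho T_s}.\tag{8}
$$
The core contributes a finite friction and a finite noise. The far field contributes diverging amounts of both, in the ratio $T_s$, and eventually imposes its temperature.

Pairs of size $a$ are Brownian dipoles at temperature $T_v(\ell)$. Their fugacity $y$ and the stiffness obey (Appendix B)
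$$
\frac{dy}{d\ell}=\Big(2-\frac{\pi\Upsilon}{T_v}\Big)y,\qquad
\frac{d\Upsilon^{-1}}{d\ell}=\frac{4\pi^3y^2}{T_v}.\tag{9}
$$
Equations (7) and (9) form the closed RG flow. Appendix B estimates the neglected terms. They shift $\Delta$, $\rho$ and $T_s$ by finite amounts only, and from now on these symbols denote the limiting values.

Our first result follows directly. The initial fugacity is positive, since Gaussian noise nucleates pairs at a nonzero rate. Suppose that $\Upsilon$ tends to a limit $\Upsilon_\infty>0$. Then $\int y^2d\ell$ is finite and $T_v\to T_s$. If $\pi\Upsilon_\infty<2T_s$, Eq. (9) makes $y$ grow exponentially, which is a contradiction. If $\pi\Upsilon_\infty>2T_s$, then $y$ decays exponentially, and the state survives small changes of parameters. Hence, for every $\tau_0$,
$$
\boxed{\;\eta\le\tfrac14\ \text{ in the quasi-ordered phase},\qquad \eta=\tfrac14\ \text{ at unbinding.}\;}\tag{10}
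$$
The inequality would also hold if a discontinuous transition came first.

The transition nevertheless differs from the equilibrium one. On the critical line, $x=2-\pi\Upsilon/T_s$ decays as $1/\ell$, which is the order of the correction in Eq. (8). With $w=16\pi^2y^2$, the flow near threshold is
$$
\frac{dx}{d\ell}=w,\qquad \frac{dw}{d\ell}=2\Big(x-\frac A\ell\Big)w.\tag{11}
$$
We solve it in Appendix C. For $A<1$ the critical trajectory is $x\simeq-(1-A)/\ell$, $w\simeq(1-A)/\ell^2$, and
$$
\boxed{\;\ln\xi\propto t^{-\nu},\qquad \nu=\frac{2}{1+\sqrt{9-8A}}\;}\tag{12}
$$
At threshold, the correlation function is
$$
g(r)\sim r^{-1/4}(\ln r)^{(1-A)/8}.\tag{13}
$$
Setting $A=0$ returns the results of [2]. As $A$ increases to 1, $\nu$ increases to 1. For $A>1$ one finds $\ln\xi\propto t^{-1}\ln(1/t)$, and the logarithm in Eq. (13) disappears. Spin waves remain diffusive in all cases, so $z=2$.

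No symmetry forces $A$ to vanish when $\tau_0>0$. It is zero in the harmonic approximation. At the first nonvanishing order in anharmonicity it is strictly positive for every $\tau_0>0$, and of order $\tau_0^2$ at small $\tau_0$ (Appendix D). To that order vortices are colder than spin waves and $\nu>\frac12$. Equations (10)–(13) hold for either sign of $A$.

We next locate the transition at large persistence. Summing Eq. (1) over sites gives $\sum_i\dot\theta_i=\sum_i\varpi_i$. As long as the smooth phase follows the mean of the $\theta_i$, this fixes $\rho$ to be the site density and $T_s=\mathcal T$. The two differ only when a vortex encircles a site and makes it slip by $2\pi$ [15], so the corrections vanish with the defect density.

The stiffness is controlled by the bond variance $s=\langle(\theta_i-\theta_j)^2\rangle$. At fixed $\mathcal T$, it vanishes as $\ln\tau_0/\tau_0$. The self-consistent harmonic approximation, which is exact to first order in $s$, gives (Appendix E)
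$$
\Upsilon=\kappa e^{-s/2},\qquad
s=\frac{\mathcal T e^{s}}{3\tau_0\kappa_0^2}\,G\!\Big(\frac{e^{s/2}}{\kappa_0\tau_0}\Big),\tag{14}
$$
where $G$ is the lattice Green function. Defects do not appear at any order in $s$. Combining Eqs. (10) and (14), we find
$$
\mathcal T_c=\frac{\pi\kappa}{2}\Big[1-\frac{\ln(72\kappa_0\tau_0)}{48\kappa_0\tau_0}+O\Big(\frac{\ln^2\tau_0}{\tau_0^2}\Big)\Big].\tag{15}
$$
Persistence raises $\mathcal T_c$, as Eq. (3) already shows, but the gain saturates. For $\kappa_0=0.5$, the value used in [6], $\mathcal T_c$ starts at $0.727$ with slope $0.53$ and tends to $1.36$.

**Table I.** Thresholds and exponents reported in [6] for $\kappa_0=0.5$. The columns $s$ and $\eta_{\rm sw}=\mathcal T/(2\pi\Upsilon)$ follow from the vortex-free Eq. (14) at the reported thresholds. The last column is the asymptotic threshold, where $\eta_{\rm sw}=\frac14$.

| $\tau_0$ | threshold [6] | $\eta$ [6] | $s$ | $\eta_{\rm sw}$ | predicted $\mathcal T_c$ |
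|---|---|---|---|---|---|
| 0 | 0.727(2) | 0.232(2) | 0.68 | 0.188 | – |
| 6 | 1.78(2) | 0.342(4) | 0.105 | 0.345 | 1.31 |
| 12 | 2.28(3) | 0.43(1) | 0.075 | 0.435 | 1.33 |
| 24 | 2.88(7) | 0.54(1) | 0.052 | 0.543 | 1.34 |

Table I compares these results with the simulations. In equilibrium, the vortex-free exponent falls well short of the measured one. At all three nonequilibrium thresholds, the two agree within the quoted errors. Vortices thus produce no detectable screening at these points, which means that their fugacity is very small.

A small initial fugacity $y_0$ hides the instability. For $\eta>\frac14$ and $T_v\simeq T_s$, Eq. (9) shows that $y$ becomes of order one only at
$$
\ln\xi\simeq\frac{\ln(1/y_0)}{2-1/(2\eta)}.\tag{16}
$$
A positive $A$ increases this length. Below $\xi$, correlations decay algebraically with the large exponent $\eta_{\rm sw}$, as observed.

For a rough estimate, on which none of the results above depends, take $y_0^2\sim e^{-\pi^2/8s}$. This is the Gaussian weight of a bond angle $\pi/2$, where the restoring torque is maximal. The three nonequilibrium rows of Table I then give $\ln\xi\approx11$, $10$ and $11$. The reported thresholds lie on a line of nearly constant $\xi$, beyond the largest size simulated ($\ln L\simeq8.1$).

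The two interpretations can be separated without reaching $\xi$. At a true unbinding point, the density of pairs of size $R$ decays as $R^{-4}$. We predict instead that, at the reported threshold for $\tau_0=6$, its exponent drifts toward $1/\eta\simeq2.9$ as $R$ grows.

In summary, we have obtained the RG flow of the persistent XY model without expanding in $\tau_0$. The far field thermalizes the vortices, which restores $\eta=\frac14$ at unbinding. Persistence suppresses pair nucleation and so opens a wide range of scales with larger exponents. Its lasting effect on the critical behavior is the amplitude $A$, which sets $\nu$ and the logarithmic correction. We have not computed the magnitude of $A$ at the transition. It could be measured from the mobility and diffusivity of a single vortex.

The argument uses only symmetry and locality, so it extends to other noises with a finite correlation time. It agrees with the value $\eta=\frac14$ measured at the transition of an XY model with conserved noise, in the first paper of [15]. Dislocations in overdamped crystals also have a logarithmic friction. This suggests that the large exponents of active crystals [5] are crossovers too, but we have not shown it.

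---

## End Matter

***Appendix A: Hydrodynamics and elimination of the spin waves***—Equation (4b) is kinematic. It preserves $\nabla\times\mathbf u=2\pi\sum_nq_n\delta(\mathbf r-\mathbf X_n)$.

The other two equations are constrained by the symmetries of Eq. (1): global rotations of the spins, $\theta\to-\theta$, and the point group of the lattice. The reflection $\theta\to-\theta$ reverses $\mathbf u$, $\Omega$ and $q_n$, and excludes the term $|\mathbf u|^2$ from Eq. (4a). Spatial mirrors also reverse $q_n$. Together these symmetries exclude a mean torque exerted by a core and a velocity proportional to $\mathbf u$ or $q_n\mathbf u$. Lattice rotations exclude self-propulsion, anisotropic mobility, and correlations between the scalar and vector noises.

Under diffusive rescaling, $\mathbf u$ scales as an inverse length. Higher powers of $\mathbf u$, higher derivatives, the noise memory, and further sources attached to the cores are then irrelevant by powers of $a$. The prefactor $2\pi\Upsilon$ in Eq. (4c) involves no assumption, since $\gamma$ is free.

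Write $\mathbf u=\mathbf u_T+\mathbf u_L$. The transverse part is fixed by the vortex positions and gives
$$
\mathbf F_n=2\pi\Upsilon\sum_{m\ne n}q_nq_m\frac{\mathbf X_n-\mathbf X_m}{|\mathbf X_n-\mathbf X_m|^2}.
$$
For $\mathbf u_L(\mathbf k)=\hat{\mathbf k}\,\phi_{\mathbf k}$, Eqs. (4a) and (4b) give
$$
\dot\phi_{\mathbf k}=-Dk^2\phi_{\mathbf k}+ik\sqrt{2T_s/\rho}\;\zeta_{\mathbf k}-2\pi\sum_mq_m\,\hat{\mathbf n}\cdot\dot{\mathbf X}_m\,e^{-i\mathbf k\cdot\mathbf X_m}.\tag{A1}
$$
This field exerts on vortex $n$ the force
$$
2\pi\Upsilon q_n\int\frac{d^2k}{(2\pi)^2}\,\hat{\mathbf n}\,\phi_{\mathbf k}\,e^{i\mathbf k\cdot\mathbf X_n}.\tag{A2}
$$
Integrating the last term of Eq. (A1) in time and inserting it into Eq. (A2) gives the memory term of Eq. (5). The part of $\phi_{\mathbf k}$ driven by $\zeta_{\mathbf k}$ has the correlation spectrum $(T_s/\Upsilon)e^{-Dk^2|t|}$. Inserted into Eq. (A2), it gives the force $\mathbf f$ and Eq. (6).

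***Appendix B: Pair statistics and neglected terms***—A pair of size $R\sim a$ evolves on the time scale $\gamma a^2/\Upsilon$. This exceeds the relaxation time of the eliminated modes by a factor $1/\epsilon$. At leading order, the density $P(\mathbf R)$ of pairs per unit area therefore has the current
$$
\mathbf J=-\frac2\gamma\Big[\frac{2\pi\Upsilon}{R}\hat{\mathbf R}\,P+T_v\nabla P\Big].
$$
A steady state of bound pairs has no radial flux, so $d\ln P/d\ln R=-2\pi\Upsilon/T_v$. Defining $y^2=a^4P(a)$ gives the first of Eqs. (9).

A uniform twist multiplies $P$ by $\exp[2\pi\Upsilon\,\mathbf R\cdot(\mathbf u\times\hat{\mathbf z})/T_v]$. Each pair acquires the mean separation $\pi\Upsilon R^2\,\mathbf u\times\hat{\mathbf z}/T_v$. The shell contains $2\pi y^2d\ell/a^2$ pairs per unit area. By Eq. (4b), they reduce $\mathbf u$ by the fraction $4\pi^3\Upsilon y^2d\ell/T_v$. This gives the second of Eqs. (9).

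To estimate the corrections, let $\delta=1-T_v/T_s=\Delta/(\gamma T_s)$. Two facts constrain them.

(i) For $\delta=0$, Eqs. (4) obey detailed balance with the energy $\frac\Upsilon2\int|\mathbf u|^2$, for any $\gamma$. The static flow is then Kosterlitz's, and $\delta$ stays zero. Every nonequilibrium correction thus carries a factor $\delta$.

(ii) As $\epsilon\to0$ and $y\to0$, a vortex is immobile while a shell relaxes, and a pair is an isolated Brownian dipole. Equations (7) and (9) become exact. Every correction thus also carries a factor $\epsilon$ or $y^2$.

Spin waves add friction of order $\rho\,d\ell$. Eliminated pairs add friction of order $\gamma y^2d\ell$, their polarizability being of order $y^2$ and their relaxation time $\gamma a^2/\Upsilon$. Up to factors $\ln(1/\epsilon)$, we obtain
$$
\frac{d\gamma}{d\ell}=\pi\rho+O(\rho\epsilon,\gamma y^2),\qquad
\frac{d\Delta}{d\ell}=O(\rho T_s\epsilon\delta,\ \gamma T_sy^2\delta)=\Delta\,O(\epsilon^2,y^2).\tag{B1}
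$$
The corrections to $d\ln y/d\ell$, and the relative corrections to $d\Upsilon^{-1}/d\ell$, are $O(y^2,\epsilon\delta)$. Bound pairs also renormalize the spin-wave coefficients, with $d\ln\rho/d\ell=O(y^2)$ and $d\ln T_s/d\ell=O(y^2\delta)$.

Whenever $\Upsilon_\infty>0$, both $y^2$ and $\epsilon^2$ are integrable in $\ell$. Hence $\Delta$, $\rho$ and $T_s$ converge while $\gamma$ diverges, which is all that Eq. (10) requires. Along the critical trajectory, $\epsilon$, $\delta$, $x$ and $y$ are $O(1/\ell)$. The terms dropped from Eq. (11) are then smaller than those kept by a factor $1/\ell$, up to logarithms, and do not change the exponents.

***Appendix C: Solution of the critical flow***—We use a rescaling similar to the "flowing fixed point" of [9]. Set $\bar x=\ell x$ and $\bar w=\ell^2w>0$, and let a prime denote $\ell\,d/d\ell$. Equation (11) becomes autonomous:
$$
\bar x'=\bar x+\bar w,\qquad \bar w'=2(1-A+\bar x)\,\bar w.\tag{C1}
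$$
Each right-hand side increases with the other variable. If $\bar x'$ and $\bar w'$ have the same sign, they therefore keep it. Since $\bar x''=\bar x'+\bar w'$, the quantity $|\bar x'|$ then grows at least as fast as $\ell$. This leaves three cases.

If both derivatives become negative, $x$ tends to a negative limit. This is the quasi-ordered phase.

If both become positive, $x$ eventually exceeds a positive constant. Once $A/\ell$ is below half that constant, $dw/dx\ge x$, and $dx/d\ell=w$ diverges at a finite $\ell=\ln\xi$. This is the disordered phase.

If the signs stay opposite, both variables are monotonic and bounded, so the trajectory converges to a fixed point. This is the critical case. The fixed points are $(0,0)$ and $(A-1,1-A)$.

For $A<1$, the origin has eigenvalues $1$ and $2(1-A)$ and is repulsive. The critical trajectory thus ends at $(A-1,1-A)$. The Jacobian there and its eigenvalues are
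$$
\begin{pmatrix}1&1\\2(1-A)&0\end{pmatrix},\qquad \mu_\pm=\frac{1\pm\sqrt{9-8A}}{2}.
$$
A deviation $t$ grows as $t\,\ell^{\mu_+}$ and becomes of order one at $\ell\sim t^{-1/\mu_+}$. The divergence follows after a finite further change of $\ln\ell$. This gives Eq. (12).

The running exponent is $\eta(\ell)=1/[2(2-x)]=\frac14+\frac x8+O(x^2)$. Inserting $x=-(1-A)/\ell$ into $\ln g=-\int^{\ln r}\eta(\ell)\,d\ell$ gives Eq. (13).

For $A>1$, the second fixed point has $\bar w<0$, and the critical trajectory ends at the origin. Then $w\propto\ell^{-2A}$ and $x\propto-\ell^{1-2A}$. The latter is integrable, so $g$ has no logarithm. Above threshold, $x$ first settles at a value $ct$ with $c>0$, and $w\propto\ell^{-2A}e^{2ct\ell}$. The flow runs away when $w\sim t^2$, which gives
$$
\ln\xi\simeq(A-1)\,\frac{\ln(1/t)}{ct}.
$$
We do not treat the borderline value $A=1$.

***Appendix D: Sign of $A$ at leading order***—Linearize Eq. (1) around a vortex in a finite box. The normal modes $\varphi_\alpha$ have rates $\lambda_\alpha>0$ and feel independent noises. For $t>0$, their response is $R_\alpha=e^{-\lambda_\alpha t}$ and their correlation is
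$$
C_\alpha(t)=\mathcal T\,\frac{\lambda_\alpha^{-1}e^{-\lambda_\alpha t}-\tau_0e^{-t/\tau_0}}{1-\lambda_\alpha^2\tau_0^2},
$$
which is positive and decreasing. The case $\lambda_\alpha\tau_0=1$ follows by continuity. At this order the zero-frequency noise is $2\mathcal T$ times the friction in every direction, so $\Delta=0$.

The anharmonic part of $U$ couples a slow vortex displacement $X$ to the modes through an energy $-XF(\varphi)$, where we subtract the mean of $F$. Define $\Phi_\alpha(t)=\langle\partial_\alpha F(t)\,\partial_\alpha F(0)\rangle$. To second order in $F$, the added friction and noise are
$$
\delta\gamma=\sum_\alpha\int_0^\infty t\,R_\alpha\Phi_\alpha\,dt,\qquad
\delta(\gamma T_v)=\int_0^\infty\langle F(t)F(0)\rangle\,dt.
$$
For Gaussian modes, $\frac{d}{dt}\langle F(t)F(0)\rangle=\sum_\alpha\dot C_\alpha\Phi_\alpha$. Integrating the noise by parts gives
$$
\Delta=\sum_\alpha\int_0^\infty t\,h_\alpha\Phi_\alpha\,dt,\qquad
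h_\alpha=\mathcal TR_\alpha+\dot C_\alpha=\mathcal T\,\frac{e^{-t/\tau_0}-\lambda_\alpha^2\tau_0^2e^{-\lambda_\alpha t}}{1-\lambda_\alpha^2\tau_0^2}.\tag{D1}
$$
The function $h_\alpha$ satisfies $\int_0^\infty t\,h_\alpha\,dt=0$. It changes sign exactly once, from positive to negative, at some time $t_\alpha$.

Expanding $\partial_\alpha F$ in Hermite polynomials shows that $\Phi_\alpha$ is a power series in the $C_\beta(t)$ with nonnegative coefficients. It is therefore nonincreasing, and strictly decreasing unless $\partial_\alpha F$ is constant. Hence, for any nonlinear $F$,
$$
\Delta=\sum_\alpha\int_0^\infty t\,h_\alpha(t)\,\big[\Phi_\alpha(t)-\Phi_\alpha(t_\alpha)\big]\,dt>0 .
$$
Equation (D1) is $O(\tau_0^2)$ at small $\tau_0$, consistent with the equilibrium mapping that led to Eq. (3). This calculation fixes the sign of $A$ only at leading order in anharmonicity.

***Appendix E: Vortex-free stiffness***—For Gaussian bond angles of variance $s$, a twist $\alpha$ across a bond transmits the mean torque $\kappa_0e^{-s/2}\sin\alpha$. The effective coupling is thus $\kappa_H=\kappa_0e^{-s/2}$, and $\Upsilon=\sqrt3\kappa_H$.

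Let $\Lambda_{\mathbf k}=6-2\sum_{b=1}^3\cos(\mathbf k\cdot\mathbf e_b)$, where $\mathbf e_b$ are the three bond directions. Mode $\mathbf k$ has variance $\mathcal T/[\kappa_H\Lambda_{\mathbf k}(1+\tau_0\kappa_H\Lambda_{\mathbf k})]$. With three bonds per site, averaging over the Brillouin zone gives
$$
s=\frac{\mathcal T}{3\kappa_H}\Big\langle\frac1{1+\tau_0\kappa_H\Lambda_{\mathbf k}}\Big\rangle_{\mathbf k}.
$$
This is Eq. (14), with $G(m)=\langle(m+\Lambda_{\mathbf k})^{-1}\rangle_{\mathbf k}$. For $\tau_0=0$ it reduces to $s=\mathcal T/(3\kappa_H)$.

The generating function of closed walks on the triangular lattice is ${}_2F_1\big(\frac13,\frac23;1;27z^2(1+2z)\big)$ [16]. Evaluating it at $z=1/(6+m)$ and multiplying by $z$ gives
$$
G(m)=\frac1{4\sqrt3\,\pi}\Big[\Big(1-\frac m{12}\Big)\ln\frac{72}m+\frac{5m}{72}+O(m^2\ln m)\Big].\tag{E1}
$$
At the reported thresholds for $\tau_0=6$, $12$ and $24$, the solutions have $m=0.351$, $0.173$ and $0.086$, and $G=0.239$, $0.274$ and $0.308$. These values give Table I.

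At $\mathcal T=\pi\kappa/2$, the leading term of Eq. (E1) gives $s\simeq\ln(72\kappa_0\tau_0)/(24\kappa_0\tau_0)$. Inserting this into $\mathcal T_c=\frac\pi2\kappa e^{-s/2}$ yields Eq. (15).
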